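\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hol}{\operatorname{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\bphi}{\overline{\varphi}}

\begin{document}

\title{A short proof of Z\"ust's theorem on maps that factor through a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z\"ust characterized the maps on a quasi-convex metric space with trivial first homology that factor through a tree. We give a short proof of his theorem with all of its estimates. The distance between two points is taken to be the diameter of the set of values that the map attains on every curve between them. With this metric the tree structure follows from one separation lemma. We also derive his applications to H\"older maps into the plane and the Heisenberg group without using currents.
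\end{abstract}

\maketitle

\section{Introduction}

By a \emph{tree} we mean a metric space in which any two different points $p,p'$ are the endpoints of exactly one arc, denoted by $[p,p']$. We put $[p,p]=\{p\}$. For a continuous map $\varphi:X\to Y$ between metric spaces and $x,x'\in X$, consider the set of unavoidable values
\[
\cY(x,x'):=\bigcap\,\{\im(\varphi\circ\gamma) : \gamma \text{ is a curve in $X$ from $x$ to $x'$}\}\,.
\]
Following Z\"ust \cite{Z}, the map $\varphi$ has Property (T) if
\begin{equation}\tag{T}\label{T}
\cY(x,x')\setminus\{\varphi(x),\varphi(x')\}\neq\emptyset
\quad\text{whenever } \varphi(x)\neq\varphi(x')\,.
\end{equation}
Every map that factors continuously through a tree has this property. The main theorem of \cite{Z} is the following converse. The terminology is recalled in Section~\ref{prelim}.

\begin{thm}[{\cite[Theorem~1.1]{Z}}]\label{main}
Let $X$ be a $C$-quasi-convex metric space such that $H_1(X)=0$ or $H_1^{\Lip}(X)=0$, and let $\varphi:X\to Y$ be a $\sigma$-continuous map with Property~\eqref{T}. Then $\varphi=\bphi\circ\psi$ for a tree $(T,d_T)$ and surjections $\psi:X\to T$ and $\bphi:T\to\im(\varphi)$ that satisfy
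\[
d_Y(\varphi(x),\varphi(x'))\leq d_T(\psi(x),\psi(x'))\leq\sigma(Cd_X(x,x'))
\]
for all $x,x'\in X$. Moreover:
\begin{enumerate}
\item $d_T$ is monotone on arcs: if $p,p'\in[q,q']$, then $d_T(p,p')\leq d_T(q,q')$.
\item $\dim(T,d_T)\leq 1$.
\item Each $p\in T$ admits a contraction $\pi_p:T\times\R_{\geq0}\to T$ such that $\pi_p(q,t)$ lies in $[p,q]$, equals $p$ for $t=0$, equals $q$ for $t\geq C\dist_X(\psi^{-1}(p),\psi^{-1}(q))$, and
\[
d_T(\pi_p(q,t),\pi_p(q',t'))\leq d_T(q,q')+\sigma(|t-t'|)\,.
\]
\end{enumerate}
\end{thm}

Wenger and Young had earlier factored Lipschitz maps with purely $2$-unrectifiable target through a tree \cite[Theorem~5]{WY}, and Esmayli and Haj\l asz later characterized the Lipschitz maps on a cube that factor in this way \cite{EH}. The only proof of Theorem~\ref{main} that we know of is the original one. As in these papers, our tree is a quotient of $X$ by a pseudo-metric. The sets $\cY(x,x')$ and the use of a Mayer--Vietoris argument come from \cite{Z}. We simplify the proof by making two changes.

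The first concerns the pseudo-metric. In \cite{Z} it is the infimum of $\diam\varphi(E)$ over all connected sets $E$ containing $x$ and $x'$. Cut points of the quotient are found by selecting minimal separating sets with Zorn's lemma and lifting curves approximately to $X$. Curves on which $\bphi$ is constant need a separate argument, and a second metric is introduced to obtain (1). We use $\diam\cY(x,x')$ instead, and none of these steps is needed. Two points are now identified as soon as the other values of $\varphi$ can be avoided \emph{one at a time}, which is just what the Mayer--Vietoris argument provides. Monotonicity follows from the formula $\cY(x,x')=\bphi([\psi(x),\psi(x')])$.

The second change concerns the contractions. In \cite{Z} arcs are parameterized by their $\sigma$-variation, which requires a continuity lemma for the variation and a procedure for erasing loops. We simply cut each arc where the length distance in $X$ from the fiber $\psi^{-1}(p)$ exceeds $t$. Continuity of this distance plays no role.

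The proof of Theorem~\ref{main} consists of Lemma~\ref{pb} and Section~\ref{construction}. In Section~\ref{hoelder} we add short proofs of the two applications given in \cite{Z}. The first involves the winding number function $\w_\eta$ of a closed plane curve $\eta$.

\begin{thm}[{\cite[Theorem~1.2]{Z}}]\label{plane}
Suppose that $X$ is quasi-convex, $H_1^{\Lip}(X)=0$, and $\varphi:X\to\R^2$ is $\alpha$-H\"older. Let $k=0$ and $\alpha>\frac23$, or let $k=1$ and $\alpha>\frac12$. Then Property~\eqref{T} is equivalent to the condition that
\[
\int_{\R^2}P(q)\w_{\varphi\circ\gamma}(q)\,dq=0
\]
for every closed Lipschitz curve $\gamma$ in $X$ and every polynomial $P$ of degree at most $k$. Under this condition Theorem~\ref{main} therefore applies to $\varphi$.
\end{thm}

The second is about the first Heisenberg group $\He$ with its Carnot--Carath\'eodory metric.

\begin{thm}[{\cite[Theorem~1.3]{Z}}]\label{heis}
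Suppose that $X$ is quasi-convex and $H_1^{\Lip}(X)=0$. Every $\alpha$-H\"older map $\varphi:X\to\He$ with $\alpha>\frac23$ factors through a tree, and it is not an embedding if $\dim(X)\geq2$.
\end{thm}

Wenger and Young have since shown that the factorization can fail for every $\alpha<\frac23$ \cite{WY2}.

\section{Definitions and Preliminaries}\label{prelim}

Curves are continuous and parameterized on $[0,1]$, and an \emph{arc} is the image of an injective curve. We use the standard fact that the image of a curve with different endpoints in a metric space contains an arc between them \cite[Section~31]{W}. In a tree, every curve from $p$ to $q$ thus covers $[p,q]$. For three points $p,q,q'$ of a tree, the set $[p,q]\cap[p,q']$ is closed and contains $[p,r]$ whenever it contains $r$. So there is a point $m$ with
\begin{equation}\label{median}
[p,q]\cap[p,q']=[p,m]\,,\quad\text{and consequently}\quad [q,q']=[q,m]\cup[m,q']\,.
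\end{equation}

Throughout, $\sigma:\R_{\geq0}\to\R_{\geq0}$ is continuous and strictly increasing, and $\sigma(0)=0$. We call $\varphi$ \emph{$\sigma$-continuous} if $d_Y(\varphi(x),\varphi(x'))\leq\sigma(d_X(x,x'))$ for all $x,x'$. For $\sigma(t)=Ht^\alpha$ these are the \emph{$\alpha$-H\"older} maps, and $\Hol^\alpha(\varphi)$ denotes the best constant $H$.

By $\dim$ we denote the covering dimension. For metric spaces it bounds both inductive dimensions from above \cite[Section~4.1]{E}, so (2) holds for those as well. It is in turn bounded by the Nagata dimension \cite[Theorem~2.2]{LS}. Explicitly, a metric space has $\dim\leq1$ if there is a constant $c$ such that for every $s>0$ the space has a cover by sets of diameter at most $cs$, no more than two of which meet any given set of diameter less than $s$.

The space $X$ is \emph{$C$-quasi-convex} if any $x,x'\in X$ are joined by a curve of length at most $Cd_X(x,x')$. Such a curve can be parameterized to be Lipschitz. It follows that the components of an open subset of $X$ are open, and that any two points of such a component are joined within it by a Lipschitz curve.

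We write $H_1(X)$ for the first singular homology group with integer coefficients, and $H_1^{\Lip}(X)$ for its analogue built from Lipschitz simplices. Their vanishing enters Theorem~\ref{main} only through the classical Phragm\'en--Brouwer property below; compare \cite{S}. We write out the usual Mayer--Vietoris argument so that it covers both groups.

\begin{lem}\label{pb}
Let $X$ be quasi-convex with $H_1(X)=0$ or $H_1^{\Lip}(X)=0$. Let $B_1,B_2\subset X$ be closed and disjoint, and let $a,b\in X$. If each $X\setminus B_i$ has a connected subset containing $a$ and $b$, then some curve from $a$ to $b$ avoids $B_1\cup B_2$.
\end{lem}

\begin{proof}
Take Lipschitz curves $\gamma_i$ from $a$ to $b$ in $X\setminus B_i$. Under either hypothesis $\gamma_1-\gamma_2=\partial c$ for a singular $2$-chain $c$. The open sets $X\setminus B_i$ cover $X$. After repeated barycentric subdivision of all three chains we may therefore write $c=c_1-c_2$, with $c_i$ a chain in $X\setminus B_i$. Then $\gamma_1-\partial c_1=\gamma_2-\partial c_2$ is a chain in $X\setminus(B_1\cup B_2)$ with boundary $b-a$. So $a$ and $b$ lie in the same path component of this set.
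\end{proof}

\section{Construction of the tree}\label{construction}

Let $X$ and $\varphi$ satisfy the hypotheses of Theorem~\ref{main}. The set $\cY(x,x')$ is symmetric in $x,x'$ and contains $\varphi(x)$ and $\varphi(x')$. For every curve $\gamma$ of finite length from $x$ to $x'$ it is contained in $\im(\varphi\circ\gamma)$, and hence
\begin{equation}\label{bounds}
d_Y(\varphi(x),\varphi(x'))\leq\diam\cY(x,x')\leq\sigma(\length(\gamma))\,.
\end{equation}
Concatenating curves that avoid a given value shows that
\begin{equation}\label{triangle}
\cY(x,x'')\subset\cY(x,x')\cup\cY(x',x'')\,.
\end{equation}
Both sets on the right contain $\varphi(x')$, so $\diam\cY$ is a pseudo-metric on $X$. Let $(T,d_T)$ be the associated metric space and $\psi:X\to T$ the projection. By \eqref{bounds} the map $\bphi(\psi(x)):=\varphi(x)$ is well defined, and quasi-convexity gives the two-sided estimate in Theorem~\ref{main}. In particular $\psi$ and $\bphi$ are continuous.

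If $\psi(x)=\psi(x')$, then $\cY(x,x')=\{\varphi(x)\}=\{\varphi(x')\}$, and \eqref{triangle} gives $\cY(x,x'')=\cY(x',x'')$. We may therefore write $\cY(p,p')$ for $p,p'\in T$, and
\[
d_T(p,p')=\diam\cY(p,p')\,.
\]

\subsection{Proof that \textit{T} is a tree}

The next lemma produces cut points of $T$. The set $S$ in its proof is the classical choice of an irreducible separator in a locally connected space.

\begin{lem}\label{cut}
Let $p,p'\in T$ and $y\in\cY(p,p')\setminus\{\bphi(p),\bphi(p')\}$. Then some point $q\in T$ with $\bphi(q)=y$ lies on every curve in $T$ from $p$ to $p'$.
\end{lem}

\begin{proof}
Write $p=\psi(x)$ and $p'=\psi(x')$. Let $U$ be the component of $X\setminus\varphi^{-1}(y)$ that contains $x$. Then $\partial U\subset\varphi^{-1}(y)$, and $x'\notin\overline U$ by the choice of $y$. Let $V$ be the component of $X\setminus\overline U$ that contains $x'$. Its boundary lies in $\overline U$ and misses the open set $U$, so
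\[
S:=\partial V\subset\partial U\subset\varphi^{-1}(y)\,.
\]
Since $X$ is connected and $x\notin V$, the set $S$ is not empty.

We first show that $\psi(S)$ is a single point. Let $a,b\in S$, and let $B=\varphi^{-1}(y')$ for some $y'\neq y$. As $B$ misses $\partial V$, the disjoint sets $B\cap V$ and $B\setminus V$ are closed. The first misses $\overline U$ and the second misses $\overline V$. Both $\overline U$ and $\overline V$ are connected and contain $a$ and $b$. By Lemma~\ref{pb} some curve from $a$ to $b$ avoids $B$. Thus $\cY(a,b)=\{y\}$, and $\psi(S)=\{q\}$ for a point $q$ with $\bphi(q)=y$.

Now let $v\in V$ and $w\in X\setminus V$. Every curve from $v$ to $w$ has an initial piece that ends in $S$. Hence $\cY(\psi(v),q)\subset\cY(v,w)$, and so
\[
d_T(\psi(v),q)\leq d_T(\psi(v),\psi(w))\,.
\]
It follows that the closures of $\psi(V)$ and $\psi(X\setminus V)$ have no common point other than $q$. These two closed sets cover $T$ and contain $p'$ and $p$ respectively. Every connected set containing $p$ and $p'$ meets their intersection, and therefore contains $q$.
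\end{proof}

\begin{prop}\label{tree}
$T$ is a tree, and $\cY(p,p')=\bphi([p,p'])$ for all $p,p'\in T$. In particular $d_T$ is monotone on arcs.
\end{prop}

\begin{proof}
The space $T=\psi(X)$ is path-connected, so different points are joined by an arc. If $p\neq p'$, then $\cY(p,p')$ contains a value other than $\bphi(p)$ and $\bphi(p')$. This is Property~\eqref{T} if $\bphi(p)\neq\bphi(p')$, and otherwise it holds because $\cY(p,p')$ has positive diameter. By Lemma~\ref{cut}, two arcs with the same endpoints always have a third point in common.

Suppose that $I\neq J$ are arcs with the same endpoints. Then $I\not\subset J$, and the closure of a component of $I\setminus J$ is an arc that meets $J$ exactly in its own two endpoints. It has no third point in common with the subarc of $J$ between them. This contradiction shows that $T$ is a tree.

Lemma~\ref{cut} gives $\cY(p,p')\subset\bphi([p,p'])$. Conversely, if $\gamma$ is a curve in $X$ from $\psi^{-1}(p)$ to $\psi^{-1}(p')$, then $\psi\circ\gamma$ covers $[p,p']$, so $\varphi\circ\gamma$ covers $\bphi([p,p'])$. Thus the two sets agree. Finally, $d_T(p,p')=\diam\bphi([p,p'])$ cannot increase on passing to a subarc.
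\end{proof}

\subsection{Dimension and contractions}

Fix $p\in T$ and order each arc $[p,q]$ from $p$ to $q$. For the dimension bound we adapt the usual covering of a geodesic tree, see \cite[Section~3]{LS}, by counting steps of a fixed size along arcs.

\begin{lem}\label{dim}
$\dim(T,d_T)\leq1$.
\end{lem}

\begin{proof}
Let $s>0$ and $q\in T$. Put $q_0=p$. As long as $d_T(q_i,q)\geq s$, let $q_{i+1}$ be the first point of $[q_i,q]$ at distance $s$ from $q_i$. A monotone sequence on an arc converges, so this stops at some index $n=n(q)$. Put $q^*=q_{n-1}$, or $q^*=p$ if $n=0$. Then $d_T(q^*,q)<2s$. Partition $T$ according to the value of the pair $(n(q),q^*)$. Each class has diameter at most $4s$.

Suppose that $d_T(q,r)<s$. Then $q^*\in[p,r]$. Otherwise \eqref{median} would place both $q_{n-1}$ and $q_n$ on $[q,r]$, contrary to monotonicity. Hence the construction for $r$ also begins with $q_0,\dots,q_{n-1}$. So $n(r)\geq n(q)-1$, and $r^*=q^*$ if $n(r)=n(q)$. On a set of diameter less than $s$ the function $n$ thus takes at most two values, and each value accounts for only one class. The criterion from Section~\ref{prelim} applies with $c=4$.
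\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (3) is left. Let $h(q)$ be the infimum of the lengths of curves in $X$ from $\psi^{-1}(p)$ to $\psi^{-1}(q)$. Then $h(p)=0$ and
\[
h(q)\leq C\dist_X(\psi^{-1}(p),\psi^{-1}(q))\,.
\]
If $r\in[p,q]$, every such curve meets $\psi^{-1}(r)$, and the piece up to the meeting point has length at least $h(r)$. Applying \eqref{bounds} to the remaining piece and passing to the infimum, we get
\begin{equation}\label{height}
h(r)\leq h(q)\quad\text{and}\quad d_T(r,q)\leq\sigma(h(q)-h(r))\qquad\text{for } r\in[p,q]\,.
\end{equation}
Using the order of the arc $[p,q]$, define
\[
\pi_p(q,t):=\sup\{r\in[p,q] : h(r)\leq t\}\,.
\]
This point equals $q$ if $t\geq h(q)$. It equals $p$ if $t=0$, since $d_T(p,r)\leq\sigma(h(r))$.

Let $t<t'$ and suppose that $a=\pi_p(q,t)$ and $b=\pi_p(q,t')$ differ. Points $a<r\leq r'<b$ of $[p,q]$ satisfy $t<h(r)\leq h(r')\leq t'$, so $d_T(r,r')\leq\sigma(t'-t)$ by \eqref{height}. Letting $r\to a$ and $r'\to b$ gives
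\[
d_T(\pi_p(q,t),\pi_p(q,t'))\leq\sigma(|t-t'|)\,.
\]

Next let $q,q'\in T$ and take $m$ as in \eqref{median}. If $h(m)>t$, then $\pi_p(q,t)$ and $\pi_p(q',t)$ are suprema of the same subset of $[p,m]$ and coincide. If $h(m)\leq t$, they lie in $[m,q]$ and $[m,q']$ respectively, hence both in $[q,q']$. As $d_T$ is monotone on arcs, in either case
\[
d_T(\pi_p(q,t),\pi_p(q',t))\leq d_T(q,q')\,.
\]
The last two estimates and the triangle inequality give (3).
\end{proof}

\section{H\"older maps}\label{hoelder}

In this section $X$ is quasi-convex with $H_1^{\Lip}(X)=0$, and $\frac12<\alpha\leq1$. For $\alpha>1$ an $\alpha$-H\"older map on $X$ is constant and there is nothing to prove.

By a theorem of Young \cite{Y}, the Riemann--Stieltjes integral of $\alpha$-H\"older functions $f,g$ on $[0,1]$ exists and satisfies
\begin{equation}\label{young}
\left|\int_0^1 f\,dg-f(0)(g(1)-g(0))\right|\leq c_\alpha\Hol^\alpha(f)\Hol^\alpha(g)\,.
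\end{equation}
It is continuous under uniform convergence of $f$ and $g$ with bounded H\"older constants. This defines $\int_\eta\omega$ for an $\alpha$-H\"older curve $\eta$ in $\R^n$ and a smooth $1$-form $\omega$. Since $2\alpha>1$, Taylor's formula gives $\int_\eta du=u(\eta(1))-u(\eta(0))$ for smooth $u$.

The following criterion takes the place of the surface integrals in \cite{Z}. The second half of its proof is the support argument of \cite[Proposition~4.1]{Z}, phrased with smooth forms.

\begin{prop}\label{criterion}
Let $\varphi:X\to\R^n$ be $\alpha$-H\"older on compact sets. Suppose that for every smooth $1$-form $\omega$ and every compact $Z\subset X$,
\[
\int_{\varphi\circ\gamma}\omega=o(\delta^2)\qquad\text{as }\delta\to0\,,
\]
uniformly over closed $\delta$-Lipschitz curves $\gamma:[0,1]\to Z$. Then $\varphi$ has Property~\eqref{T}.
\end{prop}

\begin{proof}
Cut a Lipschitz $2$-simplex in $X$ into $N^2$ pieces by dividing its domain into congruent triangles. The integral of $\omega$ over the $\varphi$-image of its boundary is a sum of $N^2$ terms of size $o(N^{-2})$, and so it is zero. Since $H_1^{\Lip}(X)=0$, the number $L(\omega):=\int_{\varphi\circ\gamma}\omega$ is the same for all Lipschitz curves $\gamma$ from a given point $x$ to a given point $x'$.

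Suppose that \eqref{T} fails for $x,x'$. Choose a smooth function $u$ with compact support that equals $0$ near $\varphi(x)$ and $1$ near $\varphi(x')$. For each $y$ in the support of $du$, the points $x$ and $x'$ lie in one component of $X\setminus\varphi^{-1}(y)$. So there is a Lipschitz curve $\gamma$ from $x$ to $x'$ such that $\varphi\circ\gamma$ misses a neighborhood of $y$, and $L$ vanishes on forms supported in that neighborhood. A partition of unity gives $L(du)=0$. But $L(du)=u(\varphi(x'))-u(\varphi(x))=1$.
\end{proof}

\subsection{Planar target}

We need Green's formula for H\"older curves. It is known, see \cite[Lemma~2.4]{Z}, and we include a proof.

\begin{lem}\label{green}
Let $\eta$ be a closed $\alpha$-H\"older curve in $\R^2$ and $H=\Hol^\alpha(\eta)$. Then $\im(\eta)$ is a null set, $\|\w_\eta\|_{L^1}\leq c'_\alpha H^2$, and $\int_\eta\omega=\int_{\R^2}\w_\eta\,d\omega$ for every smooth $1$-form $\omega$.
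\end{lem}

\begin{proof}
For every $N$ the image is covered by $N$ sets of diameter at most $HN^{-\alpha}$, so it is null. Let $\eta_j$ be the polygon that interpolates $\eta$ at the multiples of $2^{-j}$. Then $\eta_0$ is constant, $\eta_j\to\eta$ uniformly and $\Hol^\alpha(\eta_j)\leq3H$. Almost everywhere, $\w_{\eta_{j+1}}-\w_{\eta_j}$ is a signed sum of the indicator functions of $2^j$ triangles of diameter at most $H2^{-j\alpha}$. Its $L^1$ norm is at most $H^22^{j(1-2\alpha)}$, which is summable in $j$. So $\w_{\eta_j}$ converges in $L^1$, and the limit is $\w_\eta$ by pointwise convergence off $\im(\eta)$. This gives the bound, and Green's formula for the polygons $\eta_j$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Assume \eqref{T}, let $\gamma$ be a closed Lipschitz curve, and apply Theorem~\ref{main} with $p=\psi(\gamma(0))$. The homotopy $(s,t)\mapsto\bphi(\pi_p(\psi(\gamma(s)),t))$, where $0\leq t\leq C\diam(\im(\gamma))$, joins a constant curve to $\varphi\circ\gamma$ within $\im(\varphi\circ\gamma)$. So $\w_{\varphi\circ\gamma}$ vanishes off this null set, and the integrals are zero.

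Conversely, assume that the integrals vanish. Let $\omega$, $Z$ and $\gamma$ be as in Proposition~\ref{criterion}, and write $\eta=\varphi\circ\gamma$ and $d\omega=f\,dx\wedge dy$. Let $P$ be the Taylor polynomial of $f$ of degree $k$ at $\eta(0)$. The function $\w_\eta$ vanishes outside a disc of radius $\Hol^\alpha(\eta)=O(\delta^\alpha)$ around $\eta(0)$. By Lemma~\ref{green},
\[
\int_\eta\omega=\int_{\R^2}(f-P)\w_\eta=O\bigl(\delta^{(k+1)\alpha}\,\delta^{2\alpha}\bigr)\,.
\]
Since $(k+3)\alpha>2$ in both cases, Proposition~\ref{criterion} applies.
\end{proof}

\subsection{Heisenberg group target}

We identify $\He$ with $\R^3$ with the product
\[
(x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\bigr)\,.
\]
The Carnot--Carath\'eodory metric is bi-Lipschitz equivalent to the Kor\'anyi metric $d_K(g,g')=\|g^{-1}g'\|$, where $\|(x,y,z)\|^4=(x^2+y^2)^2+16z^2$; see \cite[Section~2.2]{CDPT}. Left translations are affine maps and isometries of $d_K$. On bounded sets the Euclidean distance is at most a constant times $d_K$. The area identity used below is the familiar lifting formula for H\"older curves \cite{LZ}, and a similar counting of weights appears in \cite{BKP}.

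\begin{proof}[Proof of Theorem~\ref{heis}]
We check the hypothesis of Proposition~\ref{criterion} for $\varphi$ as a map into $\R^3$. Let $\omega$, $Z$ and $\gamma$ be as there. Left translate $\varphi\circ\gamma$ to a closed curve $\eta=(x,y,z)$ starting at the origin, and translate $\omega$ along with it. Since $\varphi(Z)$ is compact, the translated forms are uniformly bounded in $C^2([-1,1]^3)$. Let $\epsilon=O(\delta^\alpha)$ be the H\"older constant of $\eta$ for $d_K$; we may assume $\epsilon\leq1$. Then $x$ and $y$ and their H\"older constants are bounded by $\epsilon$, and
\[
\Bigl|z(t)-z(s)-\tfrac12\bigl[x(s)(y(t)-y(s))-y(s)(x(t)-x(s))\bigr]\Bigr|\leq\epsilon^2|t-s|^{2\alpha}\,.
\]
This shows that $\Hol^\alpha(z)\leq2\epsilon^2$. Summing over finer and finer partitions of $[0,1]$ also gives $\int_\eta(x\,dy-y\,dx)=2(z(1)-z(0))=0$.

Hence every form
\[
(a_0+a_1x+a_2y)\,dx+(b_0+b_1x+b_2y)\,dy+c_0\,dz
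\]
with constants $a_i,b_i,c_0$ has integral zero over $\eta$, being exact up to a multiple of $x\,dy-y\,dx$. Subtract these terms of the Taylor expansion from $\omega$. What remains is a form $a\,dx+b\,dy+c\,dz$ for which $a,b,c$ and the $x$- and $y$-derivatives of $a,b$ vanish at the origin. So $a\circ\eta$ and $b\circ\eta$ have H\"older constant $O(\epsilon^2)$, and $c\circ\eta$ has H\"older constant $O(\epsilon)$. By \eqref{young},
\[
\int_\eta\omega=O(\epsilon^3)=O(\delta^{3\alpha})=o(\delta^2)\,.
\]
Thus $\varphi$ has Property~\eqref{T}. This property does not involve the metric of the target, so Theorem~\ref{main} factors $\varphi:X\to\He$ through a tree $T$. If $\varphi$ is an embedding, then $\psi$ is a homeomorphism with inverse $\varphi^{-1}\circ\bphi$, and $\dim(X)=\dim(T)\leq1$.
\end{proof}

\begin{thebibliography}{CDPT}

\bibitem[BKP]{BKP} Z.~Balogh, A.~Kozhevnikov and P.~Pansu, \emph{H\"older maps from Euclidean spaces to Carnot groups}, arXiv:2508.16180.

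\bibitem[CDPT]{CDPT} L.~Capogna, D.~Danielli, S.~D.~Pauls and J.~T.~Tyson, \emph{An introduction to the Heisenberg group and the sub-Riemannian isoperimetric problem}, Progr. Math. 259, Birkh\"auser, 2007.

\bibitem[E]{E} R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem[EH]{EH} B.~Esmayli and P.~Haj\l asz, \emph{Lipschitz mappings, metric differentiability, and factorization through metric trees}, arXiv:2106.15763.

\bibitem[LS]{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no.~58, 3625--3655.

\bibitem[LZ]{LZ} E.~Le Donne and R.~Z\"ust, \emph{Some properties of H\"older surfaces in the Heisenberg group}, Illinois J. Math. 57 (2013), 229--249.

\bibitem[S]{S} A.~H.~Stone, \emph{Incidence relations in unicoherent spaces}, Trans. Amer. Math. Soc. 65 (1949), 427--447.

\bibitem[WY1]{WY} S.~Wenger and R.~Young, \emph{Lipschitz homotopy groups of the Heisenberg groups}, Geom. Funct. Anal. 24 (2014), 387--402.

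\bibitem[WY2]{WY2} S.~Wenger and R.~Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700.

\bibitem[W]{W} S.~Willard, \emph{General topology}, Addison-Wesley, 1970.

\bibitem[Y]{Y} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem[Z]{Z} R.~Z\"ust, \emph{Some results on maps that factor through a tree}, Anal. Geom. Metr. Spaces 3 (2015), 73--92; arXiv:1408.5619.

\end{thebibliography}

\end{document}
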